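\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fj}{\mathfrak j}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

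\title[From resonance to partial formality]{From resonance to partial formality in nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to M\u acinic's theorem on the resonance of partially formal nilpotent groups. Let $G$ be a finitely generated nilpotent group whose second lower central quotient has rank $r\ge1$. If the complex resonance varieties of $G$ are trivial up to degree $k+r-1$, then $G$ is $k$-formal and rationally $2$-step. This bound is optimal when $k=1$ or $r=1$. We also show that every finitely generated torsion-free nilpotent group embeds in a $k$-formal one of the same class. In every class at least $3$, and for every $k$, the cohomology ring up to degree $k+1$ fails to detect even $1$-formality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

A space is $k$-formal when it has the same $k$-minimal model as its cohomology ring, and a group is $k$-formal when its classifying space is. A finitely generated nilpotent group is formal only if it is rationally abelian (Hasegawa \cite{Has}). For the other nilpotent groups, one would like to read off from cohomology the degree where formality stops.

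Cohomology of groups will have complex coefficients. The \textit{resonance variety} $\RR^q_1(G)$ is the set of $x\in H^1(G)$ such that the complex $(H^*(G),x\cdot)$ is not exact in degree $q$. It is \textit{trivial} if it is contained in $\{0\}$. For a finitely generated nilpotent group $G$, M\u acinic \cite[Theorems 1.2 and 1.3]{Mac} proved the following.
\begin{enumerate}
\item[(M1)] If $G$ is $k$-formal, then $H^1(G)$ generates $H^*(G)$ in degrees $\le k+1$. For $2$-step groups this condition is equivalent to $k$-formality.
\item[(M2)] If $G$ is $k$-formal, then $\RR^q_1(G)$ is trivial for $q\le k$.
\end{enumerate}
For $k=1$, see also Carlson--Toledo \cite{CT}; for a recent account of (M2), see Suciu \cite[Theorem 19.22]{Su}. The literal converse of (M2) is false \cite[Example 5.5]{Mac}. It does hold for Heisenberg-type groups \cite[Corollaries 5.8 and 5.9]{Mac}, and we know of no earlier converse valid for general nilpotent groups.

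Our main result is that (M2) can be reversed for all nilpotent groups, after a shift of degree that does not depend on $k$. Let
\[
K=\Ker\big(\wedge^2H^1(G)\longrightarrow H^2(G)\big),\qquad r=\dim K .
\]
The number $r$ is also the rank of $[G,G]/[G,[G,G]]$, so it vanishes only when $G$ is rationally abelian.

\begin{theorem}\label{A}
Let $G$ be a finitely generated nilpotent group with $r\ge1$, and let $k\ge1$. Assume that one of the following holds.
\begin{enumerate}
\item\label{A1} The variety $\RR^q_1(G)$ is trivial for all $q\le k+r-1$.
\item\label{A2} Every nonzero $2$-form in $K$ has rank at least $2rk+2$.
\end{enumerate}
Then $G$ is $k$-formal, and its Malcev Lie algebra is $2$-step nilpotent. Neither bound can be lowered when $k=1$ (for any $r$) or when $r=1$ (for any $k$).
\end{theorem}

In contrast with (M1), nothing is assumed about the nilpotency class or about generators of the cohomology ring. When $k,r\ge2$, the bound in \eqref{A1} is optimal up to a factor of $2$ (Remark \ref{factor}); we do not know the best value.

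Write $f(G)$ for the largest $k$ such that $G$ is $k$-formal, with $f(G)=0$ if $G$ is not $1$-formal. Write $\rho(G)$ for the largest $s$ such that $\RR^q_1(G)$ is trivial for all $q\le s$. Let $2m$ be the least rank of a nonzero element of $K$. Statement (M2) says that $f(G)\le\rho(G)$, and we can now bound on both sides.

\begin{corollary}\label{chain}
If $G$ is finitely generated, nilpotent and not rationally abelian, then
\[
\max\Big\{\rho(G)-r+1,\ \Big\lfloor\frac{m-1}{r}\Big\rfloor\Big\}\ \le\ f(G)\ \le\ \rho(G)\ \le\ m-1 .
\]
\end{corollary}

For $r=1$ all the terms coincide, which recovers the degree of formality of Heisenberg-type groups. An application to K\"ahler groups is given in Corollary \ref{kahler}.

Our second result concerns higher nilpotency class. It shows that $k$-formality places no restriction on subgroups, and that class $2$ is the exact limit for the equivalence in (M1), whatever the value of $k$.

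\begin{theorem}\label{B}
Let $G$ be a finitely generated torsion-free nilpotent group of class $c\ge1$, and let $k\ge1$.
\begin{enumerate}
\item\label{B1} The group $G$ embeds in a finitely generated torsion-free nilpotent group $G_1$ of class $c$ which is $k$-formal.
\item\label{B2} If $c\ge3$, one can choose $G_1$ together with a second finitely generated torsion-free nilpotent group $G_2\supseteq G$ of class $c$, so that the truncated rings $H^{\le k+1}(G_1)$ and $H^{\le k+1}(G_2)$ are isomorphic, but $G_2$ is not $1$-formal.
\end{enumerate}
\end{theorem}

In particular, $G_2$ satisfies the necessary conditions of both (M1) and (M2). One group of this kind, with $k=1$ and $c=3$, appears in \cite[Example 4.6]{Mac}. As for Part \eqref{B1}, $1$-formal examples of arbitrary class were found by Chen \cite{Ch}. Young obtained related metric results: quadratic Dehn functions for central powers of $2$-step groups \cite{Y1}, and Euclidean filling inequalities for jet groups \cite{Y2}. Our construction iterates jet spaces over Carnot groups. These spaces, and embeddings of Carnot groups in them, were studied by Nicolussi Golo and Warhurst \cite{NW}. What we add is the control of their cohomology (Proposition \ref{jets}).

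Sections \ref{s2} and \ref{s3} prove the implications in Theorem \ref{A}. Section \ref{s4} proves Theorem \ref{B}. The examples showing optimality are in Section \ref{s5}.

\section{Resonance and ideals of codimension one}\label{s2}

Let $\g$ be the complex Malcev Lie algebra of $G$, with lower central series $\gamma_i\g$. The Chevalley--Eilenberg algebra $C^*(\g)=(\wedge\g^*,d)$ is the minimal model of $G$; see \cite{S}. In particular $H^*(G)=H^*(\g)$. We use the notations $K,r,m,\rho$ for any finite-dimensional nilpotent complex Lie algebra, and we set $V=H^1(\g)=(\g/\gamma_2\g)^*$. For $\xi\in\g^*$, the form $d\xi$ lies in $\wedge^2V$ exactly when $\xi$ vanishes on $\gamma_3\g$. Hence $d$ identifies $(\gamma_2\g/\gamma_3\g)^*$ with $K$.

For $0\ne x\in V$, the subspace $\n=\Ker x$ is an ideal of codimension one. The kernel of the restriction $C^*(\g)\to C^*(\n)$ is $xC^*(\g)$, a shifted copy of $C^*(\n)$. This gives the Wang exact sequence
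\begin{equation}\label{wang}
\cdots\to H^q(\g)\xrightarrow{\res}H^q(\n)\xrightarrow{\ \theta\ }H^q(\n)\xrightarrow{\ j\ }H^{q+1}(\g)\to\cdots
\end{equation}
The map $j$ extends a cocycle to $\g$ and multiplies it by $x$, so $j\circ\res$ is multiplication by $x$. Up to sign, $\theta$ is the action of an element $X\in\g$ with $x(X)=1$. In particular, $\theta$ is nilpotent.

The first part of the next lemma is a Lie algebra form of the relation between resonance and monodromy found by Papadima and Suciu \cite{PS1}. The second part allows us to iterate it.

\begin{lemma}\label{cut}
Assume $\rho(\g)\ge s\ge1$, and let $\n=\Ker x$ with $0\ne x\in V$.
\begin{enumerate}
\item\label{c1} For $q\le s$, the map $j:H^q(\n)\to H^{q+1}(\g)$ is injective, and restriction identifies $H^q(\n)$ with $H^q(\g)/xH^{q-1}(\g)$.
\item\label{c2} We have $\rho(\n)\ge s-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
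Write $H=H^*(\g)$.

\eqref{c1} Suppose that $\theta\neq0$ on $H^q(\n)$ for some $q\le s$. By nilpotency there is a nonzero $\beta\in\Ker\theta\cap\im\theta$ in this degree. By \eqref{wang}, $\beta=\res\alpha$ for some $\alpha$, and $x\alpha=j\beta=0$. Also $\alpha\notin xH$, because $\res\alpha\ne0$. Thus $x\in\RR^q_1(\g)$, a contradiction. So $\theta=0$ in degrees $\le s$. In these degrees $j$ is therefore injective, and $\res$ is onto with kernel $\im j=xH$.

\eqref{c2} By Part \eqref{c1}, a nonzero class in $H^1(\n)$ is the restriction of some $y\in V$ independent of $x$. Regard $H$ as a graded module over the self-injective algebra $\wedge(x,y)$. A homogeneous element not killed by $xy$ generates a free submodule, which splits off. Hence $H=F\oplus N$ as graded modules, with $F$ free and $xyN=0$.

We claim that $N$ vanishes in degrees $<s$. Otherwise, let $q\le s-1$ be its lowest degree, and put $N'=xN^q+yN^q$. Take $w=ax+by\neq0$. The complex $(N,w\cdot)$ is a summand of $(H,w\cdot)$, so it is exact in degrees $q$ and $q+1$. Since $N^{q-1}=0$ and $wN'=0$, the map $w:N^q\to N'$ is bijective. Its determinant is then a homogeneous polynomial of positive degree in $(a,b)$ with no zero in $\C^2\setminus\{0\}$. This is impossible, and the claim follows.

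The complex $(F/xF,y\cdot)$ is exact. By the claim, $(H/xH,y\cdot)$ is exact in degrees $\le s-1$. By Part \eqref{c1}, this complex agrees with $(H^*(\n),y\cdot)$ in degrees $\le s$.
\end{proof}

\begin{lemma}\label{rank}
If $r\ge1$, then $\rho(\g)\le m-1$.
\end{lemma}

\begin{proof}
Take $x_1y_1+\dots+x_my_m\in K$, with $x_1,y_1,\dots,x_m,y_m$ independent. Suppose $\rho(\g)\ge m$. Apply Lemma \ref{cut} to $x_2,\dots,x_m$ in turn. Their common kernel $\h$ satisfies $\rho(\h)\ge1$ and $H^1(\h)=V/\langle x_2,\dots,x_m\rangle$. The classes $x_1,y_1$ are independent in $H^1(\h)$, and their product in $H^2(\h)$ is zero. So $x_1\in\RR^1_1(\h)$, a contradiction.
\end{proof}

The following elementary remark is in the spirit of the study of $K$ in \cite{CT}.

\begin{lemma}\label{two}
If $m>r\ge1$, then $\gamma_3\g=0$.
\end{lemma}

\begin{proof}
Otherwise there is a nonzero linear form $\varphi$ on $\gamma_3\g/\gamma_4\g$. The pairing $(u,w)\mapsto\varphi([u,w])$ between $\g/\gamma_2\g$ and $\gamma_2\g/\gamma_3\g$ is a nonzero element of $V\otimes K$. Write it as $\sum_{i=1}^tx_i\otimes\omega_i$, where the $x_i$ are independent and the $\omega_i$ are independent. Then $1\le t\le r$. The Jacobi identity says that $\sum x_i\omega_i=0$ in $\wedge^3V$. Multiplying by $x_2\cdots x_t$ gives $x_1\cdots x_t\,\omega_1=0$. So $\omega_1$ belongs to the ideal $(x_1,\dots,x_t)$, and its rank is at most $2t\le2r<2m$, a contradiction.
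\end{proof}

\section{Regular sequences and partial formality}\label{s3}

Let $V$ be a finite-dimensional complex vector space, let $E=\wedge V$, and let $\omega_1,\dots,\omega_r\in E^2$. Put $I=(\omega_1,\dots,\omega_r)$ and $A=E/I$. The polynomial ring $P=\C[t_1,\dots,t_r]$, graded by $\deg t_i=2$, acts on $E$ through $t_i\mapsto\omega_i$. We write $P_p$ for the span of the monomials with $p$ factors. There is a natural surjection
\[
\mu:P\otimes A\longrightarrow\bigoplus_{p\ge0}I^p/I^{p+1},\qquad \mu(P_p\otimes A)=I^p/I^{p+1}.
\]

\begin{definition}
The sequence $(\omega_i)$ is \emph{regular up to degree $n$} if $\Tor^P_1(E,\C)$ vanishes in internal degrees $\le n$.
\end{definition}

This means that the minimal free cover $P\otimes A\to E$ is bijective in degrees $\le n$. Counting dimensions, it is equivalent to the injectivity of $\mu$ in degrees $\le n$. Regularity up to degree $2$ is linear independence.

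The passage from partial regularity to partial formality is due to Papadima and Suciu \cite[Theorem 1.2]{PS2}, in a more general setting. We prove the form that we need.

\begin{lemma}\label{regform}
Suppose that $\g$ is $2$-step, and that a basis $\omega_1,\dots,\omega_r$ of $K$ is regular up to degree $k+2$. Then $G$ is $k$-formal.
\end{lemma}

\begin{proof}
We have $C^*(\g)=E\otimes\wedge(z_1,\dots,z_r)$, with $dV=0$ and $dz_i=\omega_i$. This is the Koszul complex of the $P$-module $E$. So $H^*(\g)=\bigoplus_p\Tor_p^P(E,\C)$, and a class of internal degree $n$ in $\Tor_p$ has cohomological degree $n-p$.

By assumption, $\Tor_1$ lives in internal degrees $\ge k+3$. In a minimal free resolution over $P$, the lowest degree of a generator grows by at least $2$ at each step. Hence, for $p\ge1$, $\Tor_p$ lives in internal degrees $\ge k+1+2p$, and so in cohomological degrees $\ge k+2$. Therefore $H^q(\g)=A^q$ for $q\le k+1$. As in the proof of (M1), the D.G.A. map $C^*(\g)\to(H^*(\g),0)$ given by $x\mapsto[x]$ on $V$ and $z_i\mapsto0$ induces the identity in degrees $\le k+1$.
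\end{proof}

The next proposition is the key step. It derives regularity of the $2$-forms from a condition on $1$-forms, and it gains one degree in doing so. For independent $w_1,\dots,w_r\in V$ and $0\le i\le r$, we write
\[
E_i=E/(w_1,\dots,w_i),\qquad A_i=A/(w_1,\dots,w_i).
\]

\begin{prop}\label{key}
Assume that every nontrivial linear combination of $\omega_1,\dots,\omega_r$ has rank at least $k+r$. Assume also that, for all independent $w_1,\dots,w_r\in V$, the multiplication maps
\begin{equation}\label{inj}
w_i:A_i^{q-1}\longrightarrow A_{i-1}^q\qquad(1\le i\le r,\ q\le k+1)
\end{equation}
are injective. Then $(\omega_i)$ is regular up to degree $k+2$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $W=\langle w_1,\dots,w_r\rangle$ be any $r$-dimensional subspace of $V$. The cokernel of \eqref{inj} is $A_i^q$. So the Hilbert series of $A$ agrees, up to degree $k+1$, with $(1+t)^r$ times that of $A_r$. The minimal free cover $\wedge W\otimes A_r\to A$ is thus bijective in degrees $\le k+1$. Consequently
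\begin{equation}\label{torW}
\Tor_p^{\wedge W}(\C,A)\ \text{ vanishes in internal degrees }\le k+1,\text{ for all }p\ge1 .
\end{equation}

\emph{Step 2.} For $v\in V^*$, let $\iota_v$ be contraction with $v$. Put $\lambda_i(v)=\iota_v\omega_i\in V$, and define
\[
\partial_v=\sum_{i=1}^r\frac{\partial}{\partial t_i}\otimes\lambda_i(v):\ P\otimes A\longrightarrow P\otimes A .
\]
Then $\partial_v^2=0$, and for each $l$ we obtain a complex
\begin{equation}\label{cartan}
0\to P_l\otimes A^0\to P_{l-1}\otimes A^1\to\dots\to P_0\otimes A^l .
\end{equation}

Let $Z\subset V^*$ be the closed set where $\lambda_1(v),\dots,\lambda_r(v)$ are dependent. It is the union of the radicals of the forms $\sum a_i\omega_i$, for $[a]\in\mathbb P^{r-1}$. Each radical has codimension $\ge k+r$. Hence $Z$ has codimension $\ge k+1$.

For $v\notin Z$, let $W$ be the span of the $\lambda_i(v)$. Then $(P\otimes\wedge W,\partial_v)$ is the polynomial de Rham complex in $r$ variables, which is a free resolution of $\C$ over $\wedge W$ (the Cartan resolution). So \eqref{cartan} computes the part of internal degree $l$ of $\Tor^{\wedge W}_*(\C,A)$. By \eqref{torW}, it is exact at all terms $P_p\otimes A^{l-p}$ with $p\ge1$, provided that $l\le k+1$.

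\emph{Step 3.} Let $S$ be the ring of polynomial functions on $V^*$, and fix $l\le k+1$. As $v$ varies, \eqref{cartan} defines a complex of length $l$ of free $S$-modules $P_p\otimes A^{l-p}\otimes S$. Its differentials are matrices of linear forms.

We use the Buchsbaum--Eisenbud criterion \cite{BE}. A complex $0\to F_l\to\dots\to F_0$ of finite free $S$-modules, whose differentials $F_p\to F_{p-1}$ have ranks $e_p$, is exact at $F_1,\dots,F_l$ if two conditions hold for all $p\ge1$: the rank of $F_p$ is $e_p+e_{p+1}$, and the locus where the $p$-th differential has rank $<e_p$ has codimension $\ge p$.

By Step 2, the ranks of the maps in \eqref{cartan} satisfy these equalities at every $v\notin Z$. In particular they are constant outside $Z$. Since $Z$ has codimension $\ge k+1\ge l$, the criterion applies. We deduce that, for $p\ge1$ and $l\le k+1$,
\begin{equation}\label{const}
R\in P_p\otimes A^{l-p},\quad\partial_vR=0\ \text{ for all }v\quad\Longrightarrow\quad R=0 .
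\end{equation}
Indeed, $R\otimes1$ is a cycle and hence a boundary, and every boundary vanishes at $v=0$.

\emph{Step 4.} For $\Phi\in P_p$ with $p\ge1$, and $a\in E$, we have
\[
\iota_v\big(\Phi(\omega)a\big)=\sum_i\frac{\partial\Phi}{\partial t_i}(\omega)\,\lambda_i(v)\,a+\Phi(\omega)\,\iota_va .
\]
So $\iota_v$ induces maps $I^p/I^{p+1}\to I^{p-1}/I^p$, and $\iota_v\mu=\mu\partial_v$. Thus $\partial_v$ preserves $\Ker\mu$. It lowers the total degree by one.

Suppose that $\Ker\mu$ is nonzero in some degree $n\le k+2$, and take $n$ minimal. Choose a nonzero $R\in\Ker\mu$ lying in some $P_p\otimes A^{n-2p}$. Then $p\ge1$, since $\mu$ is the identity on $A$. By minimality, $\partial_vR=0$ for all $v$. Now \eqref{const}, with $l=n-p\le k+1$, gives $R=0$. This contradiction finishes the proof.
\end{proof}

{\bf Proof of Theorem \ref{A}.}
\eqref{A1} Lemma \ref{rank} gives $m\ge k+r$. So $\g$ is $2$-step by Lemma \ref{two}, and a basis $(\omega_i)$ of $K$ satisfies the rank hypothesis of Proposition \ref{key}.

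Take independent $w_1,\dots,w_r\in V$, and let $\g^{(i)}$ be the common kernel of $w_1,\dots,w_i$, with $\g^{(0)}=\g$. Then $C^*(\g^{(i)})=E_i\otimes\wedge(z_1,\dots,z_r)$, and $A_i$ is the summand of $H^*(\g^{(i)})$ of degree zero in the $z$'s. Repeated use of Lemma \ref{cut}\eqref{c2} gives
\[
\rho(\g^{(i-1)})\ge k+r-i\ge k\qquad(1\le i\le r).
\]
By Lemma \ref{cut}\eqref{c1}, the map $j:H^{q-1}(\g^{(i)})\to H^q(\g^{(i-1)})$ is injective for $q\le k+1$. Its restriction to $A_i^{q-1}$ is the map \eqref{inj}. Proposition \ref{key} and Lemma \ref{regform} now show that $G$ is $k$-formal.

\eqref{A2} Here $m\ge rk+1>r$, so $\g$ is again $2$-step. By Lemma \ref{regform}, it suffices to prove the following claim, for every vector space $V$ and every $k\ge0$: if all nontrivial combinations of $\omega_1,\dots,\omega_r\in\wedge^2V$ have rank $\ge2rk+2$, then $(\omega_i)$ is regular up to degree $k+2$.

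We use induction on $k$. For $k=0$ the claim is linear independence. Let $k\ge1$, and take independent $w_1,\dots,w_r\in V$. Setting one linear form equal to zero lowers the rank of a $2$-form by at most $2$. So all nontrivial combinations have rank $\ge2r(k-1)+2$ in each $E_i$. By induction, $\Tor_1^P(E_i,\C)$ vanishes in degrees $\le k+1$. The exact sequence of $P$-modules
\[
0\longrightarrow E_i(-1)\xrightarrow{\ w_i\ }E_{i-1}\longrightarrow E_i\longrightarrow0
\]
shows that the kernel of \eqref{inj} is a quotient of the degree $q$ part of $\Tor_1^P(E_i,\C)$. Hence \eqref{inj} is injective for $q\le k+1$. Since $2rk+2\ge k+r$, Proposition \ref{key} proves the claim.

The optimality statements are verified in Examples \ref{heis} and \ref{sharp}. \hfill$\square$

\medskip
Corollary \ref{chain} follows from Theorem \ref{A}, (M2) and Lemma \ref{rank}. The second part of the next statement extends \cite[Corollary 5.10]{Mac} from Heisenberg-type groups to all nilpotent groups.

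\begin{corollary}\label{kahler}
Let $G$ be finitely generated, nilpotent and not rationally abelian.
\begin{enumerate}
\item If $G$ is $k$-formal, with $k\ge1$, then $b_1(G)\ge2k+2$. Equality forces $\g$ to be the Heisenberg Lie algebra of dimension $2k+3$.
\item If $G=\pi_1(M)$ with $M$ a compact K\"ahler manifold, then $\pi_i(M)\neq0$ for some $i$ with $2\le i\le m$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Corollary \ref{chain}, $b_1(G)\ge2m\ge2k+2$. If equality holds, the Pfaffian has no nontrivial zero on $K$, so $r=1$. Then $\g$ is $2$-step by Lemma \ref{two}, and it is defined by one nondegenerate form.

(2) The manifold $M$ is formal \cite{DGMS}. So $G$ is $1$-formal, and $m\ge2$. By Corollary \ref{chain}, $G$ is not $m$-formal. By \cite[Theorem 1.1]{Mac}, an $m$-formal space whose fundamental group is not $m$-formal has $\pi_i\ne0$ for some $2\le i\le m$.
\end{proof}

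\section{Groups of higher nilpotency class}\label{s4}

Let $\fa=\bigoplus_{i\ge1}\fa_i$ be a finite-dimensional graded Lie algebra. Giving $\fa_i^*$ the \emph{weight} $i$, we obtain weight gradings on $C^*(\fa)$ and $H^*(\fa)$.

\begin{definition}
We call $\fa$ \emph{$k$-pure} if $H^q(\fa)$ is concentrated in weight $q$, for all $q\le k+1$.
\end{definition}

The $q$-cochains of weight $q$ form the space $\wedge^q\fa_1^*$. So $k$-purity means that $\fa_1$ generates $\fa$, and that $H^1(\fa)$ generates the cohomology up to degree $k+1$. A direct sum of $k$-pure algebras is $k$-pure. The argument for (M1) extends readily to the following criterion.

\begin{lemma}\label{pure}
A finitely generated nilpotent group is $k$-formal $(k\ge1)$ if and only if its Malcev Lie algebra $\g$ has a $k$-pure grading.
\end{lemma}

\begin{proof}
If the group is $1$-formal, then $\g$ is quadratically presented (see \cite{CT}), so it has a grading generated in weight $1$. If the group is $k$-formal, this grading is $k$-pure by (M1).

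Conversely, define an algebra map $\phi:C^*(\g)\to H^*(\g)$ by $\xi\mapsto[\xi]$ on $\g_1^*$, and by zero on $\g_i^*$ for $i\ge2$. For $\xi\in\g_2^*$ we have $\phi(d\xi)=[d\xi]=0$. For $\xi\in\g_i^*$ with $i\ge3$, every monomial of $d\xi$ has a factor of weight $\ge2$, so again $\phi(d\xi)=0$. Thus $\phi$ is a D.G.A. map to $(H^*(\g),0)$. By purity it induces the identity in degrees $\le k+1$.
\end{proof}

For the rest of this section, Lie algebras are defined over $\Q$. Let $U(\fa)=\bigoplus_jU_j$ be the graded enveloping algebra. For $b\ge1$, consider the left module
\[
L_b(\fa)=U(\fa)/U_{\ge b},\qquad\text{where $U_j$ is given the weight $b-j$.}
\]
The action of $\fa_i$ lowers weights by $i$. Hence the differential of $C^*(\fa,L_b(\fa))=\wedge\fa^*\otimes L_b(\fa)$ preserves the total weight. The next proof uses an algebraic version of Rumin's complex \cite{Ru}.

\begin{lemma}\label{trunc}
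If $\fa$ is $k$-pure and $\dim\fa>k$, then $H^i(\fa,L_b(\fa))$ is concentrated in weight $i+1$, for all $i\le k$ and $b\ge1$.
\end{lemma}

\begin{proof}
Put $U=U(\fa)$. The minimal graded free resolution of $\Q$ has terms $U\otimes H_i(\fa)$. Applying $\Hom_U(-,U)$, we get a complex $H^*(\fa)\otimes U$ which computes $H^*(\fa,U)$. By Poincar\'e duality,
\[
H^i(\fa,U)\cong H_{\dim\fa-i}(\fa,U)=0\qquad(i\le k).
\]
By purity, the differential sends $H^i(\fa)\otimes U_j$ into $H^{i+1}(\fa)\otimes U_{j+1}$ for $i\le k$.

The quotient complex $H^*(\fa)\otimes U/U_{\ge b}$ computes $H^*(\fa,L_b(\fa))$. Let $i\le k$ and $j<b-1$. A cocycle of the quotient lying in $H^i(\fa)\otimes U_j$ is already a cocycle before truncation, so it is a coboundary. Only $H^i(\fa)\otimes U_{b-1}$ can therefore contribute, and this space has weight $i+1$.
\end{proof}

\begin{prop}\label{jets}
Let $\fa$ be $k$-pure with $\dim\fa>k$, and let $\h$ be the direct sum of $k+1$ copies of $\fa$. Let $L=L_c(\h)$, and let $B$ be a finite-dimensional trivial module of weight zero. View $M=(L\otimes B)^*$ as an abelian Lie algebra, graded by the weights $1,\dots,c$ of $L$. Then $\h\ltimes M$ is $k$-pure.
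\end{prop}

\begin{proof}
The cochain complex splits according to the degree in $M^*$, so
\[
H^q(\h\ltimes M)=\bigoplus_{i+p=q}H^i\big(\h,\wedge^p(L\otimes B)\big).
\]
The terms with $p=0$ have the required weight, because $\h$ is $k$-pure. For $p\ge1$, the module $\wedge^p(L\otimes B)$ is a direct summand of a sum of copies of $L^{\otimes p}$. So it suffices to show that
\begin{equation}\label{tensor}
H^i(\h,L^{\otimes p})\ \text{ has weight }i+p,\qquad\text{for }i\le k\text{ and }1\le p\le k+1 .
\end{equation}

We do this by degenerating the diagonal action. Write $\h=\fa^{(1)}\oplus\dots\oplus\fa^{(k+1)}$. For $t\in\Q$, let $\psi_{l,t}$ be the graded endomorphism of $\h$ which is the identity on $\fa^{(l)}$, and which multiplies the weight $w$ part of each other summand by $t^w$. Let $L(l,t)$ be the space $L$, with $\h$ acting through $\psi_{l,t}$. Consider the complexes
\[
D_t=C^*\big(\h,\ L(1,t)\otimes\dots\otimes L(p,t)\big).
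\]
They share one finite-dimensional underlying space, graded by degree and weight. Their differentials preserve weight and are polynomial in $t$.

For $t\neq0$, the map $\psi_{l,t}$ extends to a graded automorphism of $U(\h)$. This induces a weight-preserving isomorphism of modules $L\cong L(l,t)$. So $H^*(D_t)\cong H^*(\h,L^{\otimes p})$ for all $t\ne0$. By upper semicontinuity of the dimension of cohomology, in each degree and weight, it is enough to prove that $H^i(D_0)$ has weight $i+p$ for $i\le k$.

At $t=0$, only the summand $\fa^{(l)}$ acts on the $l$-th tensor factor. The K\"unneth formula gives
\[
H^*(D_0)=\bigotimes_{l\le p}H^*(\fa^{(l)},L)\ \otimes\ \bigotimes_{l>p}H^*(\fa^{(l)}).
\]
Let $U'$ be the enveloping algebra of the sum of the summands other than $\fa^{(l)}$. As a module over $\fa^{(l)}$, with its weights,
\[
L=\bigoplus_{e=0}^{c-1}L_{c-e}(\fa^{(l)})\otimes U'_e ,
\]
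where $U'_e$ is a multiplicity space. By Lemma \ref{trunc}, $H^i(\fa^{(l)},L)$ has weight $i+1$ for $i\le k$. In the same range $H^i(\fa^{(l)})$ has weight $i$. This proves \eqref{tensor}.
\end{proof}

Let $F=F_0\oplus\dots\oplus F_c$ be a finite-dimensional graded vector space, with all $F_i\neq0$. We denote by $\n(F)$ the graded Lie algebra spanned by the endomorphisms of $F$ of positive degree.

\begin{lemma}\label{blocks}
For all $k,c\ge1$, there is a graded embedding of $\n(F)$ in a $k$-pure Lie algebra with weights $\le c$.
\end{lemma}

\begin{proof}
We use induction on $c$. For $c=1$, the algebra $\n(F)$ is abelian of weight $1$, hence $k$-pure.

Let $c\ge2$, and put $F'=F_1\oplus\dots\oplus F_c$. Then $\n(F)=\n'\ltimes N$, where $\n'=\n(F')$ and $N=\Hom(F_0,F')$ is an abelian ideal with weights $1,\dots,c$. By induction, $\n'$ is a graded subalgebra of a $k$-pure algebra $\fa$ with weights $\le c-1$. After adding an abelian summand of weight $1$, we may assume $\dim\fa>k$. Let $\h$ be as in Proposition \ref{jets}, and embed $\n'$ in its first summand.

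The $\n'$-module $N^*$ is generated by $N_c^*$, because $F_c\ne0$ and $\n'$ contains $\Hom(F_j,F_c)$ for $1\le j<c$. Let $B$ be the vector space $N_c^*$, with trivial action and weight zero. We obtain a weight-preserving surjection of $\n'$-modules $L_c(\n')\otimes B\to N^*$.

By the Poincar\'e--Birkhoff--Witt theorem, $U(\h)$ is a free left $U(\n')$-module, with a homogeneous basis containing $1$. Projection to the coefficient of $1$ gives a weight-preserving surjection of $\n'$-modules $L_c(\h)\to L_c(\n')$.

Composing and dualizing, we get a graded embedding of $\n'$-modules $N\to M=(L_c(\h)\otimes B)^*$. Thus $\n(F)\subseteq\h\ltimes M$. The latter algebra has weights $\le c$, and it is $k$-pure by Proposition \ref{jets}.
\end{proof}

{\bf Proof of Theorem \ref{B}.}
\eqref{B1} Let $\g_\Q$ be the rational Malcev Lie algebra of $G$, and let $J$ be the augmentation ideal of $U(\g_\Q)$. We use Birkhoff's representation. Since $\g_\Q\cap J^{c+1}=\gamma_{c+1}\g_\Q=0$, left multiplication on $U(\g_\Q)/J^{c+1}$ is faithful. It strictly raises the $J$-adic filtration. Splitting this filtration, we embed $\g_\Q$ in $\n(F)$, where $F_i\cong J^i/J^{i+1}$ for $0\le i\le c$. By Lemma \ref{blocks}, $\g_\Q$ embeds in a $k$-pure algebra $\fp$ with weights $\le c$. The class of $\fp$ is then exactly $c$.

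Since $G$ is torsion-free, $G\subseteq\exp\g_\Q\subseteq\exp\fp$. Let $G_1$ be generated by $G$ and by the exponentials of a basis of $\fp$. This group is finitely generated, torsion-free and nilpotent, with rational Malcev Lie algebra $\fp$. It is $k$-formal by Lemma \ref{pure}.

\eqref{B2} Choose $0\ne T\in\fp_c$; this element is central. Define two Lie algebras $\fp'$ and $\fp''$ on the space $\fp\oplus\Q X\oplus\Q Y$. In both, $\fp$ is a subalgebra which commutes with $X$ and $Y$. We set $[X,Y]=0$ in $\fp'$ and $[X,Y]=T$ in $\fp''$. Both algebras have class $c$. As in Part \eqref{B1}, they give groups containing $G$, which we now call $G_1$ and $G_2$. With $X,Y$ of weight $1$, the algebra $\fp'$ is $k$-pure, so $G_1$ is $k$-formal.

Since $c\ge3$, the graded Lie algebra associated to the lower central series of $\fp''$ is $\fp'$. The center of $\fp''$ is that of $\fp$, while the center of $\fp'$ is larger by two dimensions. So $\fp''\otimes\C$ is not isomorphic to its associated graded algebra, and it has no grading generated in weight $1$. By Lemma \ref{pure}, $G_2$ is not $1$-formal.

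It remains to compare the cohomology rings. Let $d'$ and $d''$ be the two differentials on the common cochain algebra. The derivation $d''-d'$ vanishes on generators of weight $<c$, and it lowers weights by $c-2>0$. Let $E$ be the exterior algebra on the generators of weight $1$. Both differentials vanish on $E$. For $q\le k+1$, the map $E^q\to H^q(\fp')$ is onto. We show that $E^q\to H^q(\fp'')$ is onto, with the same kernel.

Let $\alpha$ be a $d''$-cocycle of degree $q$ whose component of top weight has weight $>q$. That component is $d'$-closed, so by purity it equals $d'\beta$, with $\beta$ of the same weight. Then $\alpha-d''\beta$ has smaller top weight. Repeating this, we reach an element of $E^q$. This gives surjectivity.

Cochains of degree $q-1$ and weight $\le q$ involve only generators of weight $\le2$, so $d'=d''$ on them. Let $\alpha\in E^q$. If $\alpha$ is $d'$-exact, it has a primitive of weight $q$, so it is $d''$-exact. Conversely, suppose $\alpha=d''\beta$. If the top weight of $\beta$ exceeds $q$, its top component is $d'$-closed, hence $d'$-exact. As above, we can remove it by subtracting a $d''$-coboundary from $\beta$. So we may assume that $\beta$ has weights $\le q$, and then $\alpha=d'\beta$.

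The two truncated rings are therefore the same quotient of $E$. \hfill$\square$

\section{Heisenberg and jet groups}\label{s5}

We finish with the optimality statements of Theorem \ref{A}. All Lie algebras below have rational forms, so they come from finitely generated nilpotent groups.

\begin{example}\label{heis}
The Heisenberg group $\mathcal H_k$, of Hirsch length $2k+1$, has $r=1$ and $m=k$. By Corollary \ref{chain}, or by \cite[Section 5]{Mac}, $f=\rho=k-1$. So both bounds in Theorem \ref{A} are optimal for $r=1$.
\end{example}

\begin{example}\label{sharp}
Let $r\ge2$. The positive roots of $\mathfrak{sp}_{2r+2}$ are $e_i-e_j$ $(0\le i<j\le r)$ and $e_i+e_j$ $(0\le i\le j\le r)$. Let $\fj_r$ be the parabolic nilradical spanned by the following root spaces, where $1\le i,j\le r$:
\[
e_0-e_i,\ \ e_i+e_j\ \ (\text{weight }1);\qquad e_0+e_i\ \ (\text{weight }2);\qquad 2e_0\ \ (\text{weight }3).
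\]
This is the Lie algebra of $2$-jets of functions of $r$ variables. It is generated in weight $1$, it has class $3$, and $\dim K=r$.

We use Kostant's theorem \cite{Ko}. As a module over the Levi factor, $H^q(\fj_r)$ is generated by the products of dual root vectors indexed by those inversion sets of Weyl group elements which consist of $q$ roots of $\fj_r$. The Levi factor preserves our weights. If a root of an inversion set is a sum of two positive roots, then one of the two also lies in the set. Now
\[
e_0+e_j=(e_0-e_i)+(e_i+e_j),\qquad 2e_0=(e_0-e_i)+(e_0+e_i),
\]
and in each case the values $i=1,\dots,r$ give $r$ disjoint pairs. So an inversion set containing a root of weight $>1$ has at least $r+1$ elements. Thus $\fj_r$ is $(r-1)$-pure.

By Lemma \ref{pure} and (M2), $\rho(\fj_r)\ge r-1$. Since $\fj_r$ has class $3$, Lemmas \ref{rank} and \ref{two} force $\rho(\fj_r)=r-1$ and $m=r$. So, for $k=1$, the $2$-step conclusion of Theorem \ref{A} fails if either bound is lowered.

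Now let $\fq_r$ be the $2$-step quotient of $\fj_r$ by its line of weight $3$. It has the same $H^1$ and the same $K$ as $\fj_r$, so again $m=r$. Let $\varepsilon\in H^2(\fq_r)$ be the class of the central extension $\fj_r\to\fq_r$. By the purity of $\fj_r$, the map $H^q(\fq_r)\to H^q(\fj_r)$ is onto for $q\le r$. The Gysin sequence therefore gives exact sequences
\[
0\longrightarrow H^{q-2}(\fq_r)\xrightarrow{\ \varepsilon\ }H^q(\fq_r)\longrightarrow H^q(\fj_r)\longrightarrow0\qquad(q\le r).
\]
They commute with multiplication by any nonzero $x\in H^1$. Since $\rho(\fj_r)=r-1$, induction on $q$ shows that $(H^*(\fq_r),x\cdot)$ is exact in degrees $q\le r-1$. Thus $\rho(\fq_r)\ge r-1$.

On the other hand, $\varepsilon$ is nonzero and has weight $3$, so it is not a sum of products of classes of degree one. By (M1), the corresponding group is not $1$-formal. So, for $k=1$, the formality conclusion also fails if either bound is lowered.

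For $r=2$, the algebra $\fj_2$ is \cite[Example 2.8]{CT}, and $\fq_2$ is \cite[Example 5.5]{Mac}.
\end{example}

\begin{remark}\label{factor}
Fix $k,r\ge2$. Let $s(k,r)$ be the least $s$ such that $\rho(G)\ge s$ implies $k$-formality, for all finitely generated nilpotent groups with $\dim K=r$. The product of $r$ copies of $\mathcal H_k$ has a $(k-1)$-pure Lie algebra, with $\dim K=r$ and $m=k$. So it has $\rho=k-1$ and is not $k$-formal. Together with Example \ref{sharp} and Theorem \ref{A}, this gives
\[
\max\{k,r\}\ \le\ s(k,r)\ \le\ k+r-1 .
\]
\end{remark}

\end{document}
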